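\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{gromov}{Gromov's h-principle}
\newtheorem*{surgery}{Polterovich's surgery}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\cl{\mathcal L}\def\cg{\mathcal G}\def\eps{\varepsilon}

\title{The multidimensional Birkhoff theorem fails for Lagrangian submanifolds homologous to the zero section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented manifold of dimension at least $3$. We construct a $1$-periodic Tonelli Hamiltonian on $T^*M$ whose time-one map preserves a closed connected oriented Lagrangian submanifold that is homologous to the zero section and is not a graph. The bound on the dimension is optimal. For homology mod $2$ we give autonomous counterexamples on every closed manifold of dimension at least $2$. They include geodesic flows on $\T^3$ arbitrarily close to a flat one.
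\end{abstract}

\section{Introduction and Main Results}

Near a typical elliptic periodic orbit, a conservative system with two degrees of freedom reduces to a twist map of the annulus. The invariant circles that wind around the annulus confine the motion, and Birkhoff \cite{Bi} proved that they are all graphs. His only topological assumption is that the circle is homologous to the zero section.

\medskip\noindent{\bf Question:} is this assumption enough in higher dimension?\medskip

The annulus is replaced by the cotangent bundle of a closed manifold $M$ and the circle by a Lagrangian submanifold. The twist condition becomes convexity.

\begin{defi}
A Hamiltonian $H:T^*M\times\T\to\R$ is {\em convex} if its Hessian along the fibers is positive definite. It is {\em Tonelli} if it is also superlinear in the fibers and its flow is complete.
\end{defi}

\begin{defi}
A closed connected Lagrangian submanifold $\cl\subset T^*M$ is {\em homologous to the zero section} if $M$ and $\cl$ are oriented and the projection $\cl\to M$ has degree $1$. Without orientations, it is {\em homologous mod $2$} to the zero section if the degree is odd.
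\end{defi}

Here are the closest known results. All of them conclude that an invariant Lagrangian submanifold is a graph.
\begin{itemize}
\item Bialy and Polterovich \cite{BP} treat tori in $T^*\T^n$ that are homologous to the zero section and carry chain recurrent dynamics. Herman \cite{He} treats nearly integrable twist maps, assuming chain recurrence and a vanishing Maslov class.
\item Arnaud \cite{Ar} removes the dynamical assumption when $H$ is autonomous and $\cl$ is Hamiltonianly isotopic to the zero section. This is extended to Lipschitz submanifolds in \cite{BS} and to exact ones in \cite{AOS}.
\item Arnaud and Venturelli \cite{AV} prove the time-periodic version of \cite{Ar}. They ask whether an isotopy, or a homotopy, to the zero section is enough.
\item Charfi and Trifa \cite[Theorem 4]{CT}, following \cite{Ch}, prove among other things that a closed connected exact Lagrangian submanifold invariant by a Tonelli time-one map is a graph. This covers both questions of \cite{AV}, because a Lagrangian submanifold homotopic to the zero section becomes exact after translation by a closed $1$-form.
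\end{itemize}
These results leave open the homological statement. We show that it is false on every manifold of dimension at least $3$, and that the failure is local.

\begin{main}
Let $M$ be a closed connected manifold of dimension $n\ge3$. Let $H_0$ be an autonomous Tonelli Hamiltonian with an invariant Lagrangian graph $\cg$, and let $B\subset M$ be an open ball. There exist a $1$-periodic Tonelli Hamiltonian $H$ and a closed connected Lagrangian submanifold $\cl$ such that:
\begin{itemize}
\item $H=H_0$ and $\cl=\cg$ over $M\setminus B$;
\item $\cl$ is invariant by the time-one map of $H$ and is not a graph;
\item if $M$ is oriented, then $\cl$ is orientable and homologous to the zero section.
\end{itemize}
\end{main}

One can always take $H_0=\frac12\|p\|^2$ and the zero section for $\cg$. If we give up orientability, we reach dimension $2$, and a static electromagnetic field suffices.

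\begin{theorem}\label{T1}
Let $M$, $H_0$, $\cg$, $B$ be as above, with $n\ge2$. There exist a vector field $X$ and a function $V$, supported in $B$, such that the flow of
$$H(q,p)=H_0(q,p)+\langle p,X(q)\rangle+V(q)$$
preserves a closed connected Lagrangian submanifold $\cl$ that equals $\cg$ over $M\setminus B$ and is not a graph. In particular $\cl$ is homologous mod $2$ to the zero section. If $\cg$ consists of fixed points of the flow of $H_0$, then $X$ and $V$ can be taken arbitrarily $C^\infty$-small.
\end{theorem}

Recurrence of the dynamics on $\cl$ does not restore the graph property. So the hypothesis of \cite{BP} that $\cl$ is a torus is essential.

\begin{theorem}\label{T2}
For $n\ge3$, some Tonelli time-one map of $T^*\T^n$ is the identity on a closed connected oriented Lagrangian submanifold that is homologous to the zero section and is not a graph.
\end{theorem}

\begin{cor}\label{C1}
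Let $M$ be closed, connected and oriented. The following statement holds if and only if $\dim M\le2$: every closed connected oriented Lagrangian submanifold of $T^*M$ that is homologous to the zero section and invariant by a Tonelli time-one map is a graph.
\end{cor}

The ``if'' part is a short consequence of \cite{CT}, which is used nowhere else.

\begin{cor}\label{C2}
For $n\ge3$ there are Riemannian metrics on $\T^n$, arbitrarily $C^\infty$-close to the standard flat one, whose unit cotangent bundle contains a closed connected invariant Lagrangian submanifold that is homologous mod $2$ to the zero section and is not a graph.
\end{cor}

\noindent{\bf Questions}
\begin{itemize}
\item Can $H$ be autonomous in the Main Theorem, for instance on $\T^3$?
\item Can an orientable counterexample be nearly integrable?
\end{itemize}

Several of our tools are borrowed. The use of critical values as coordinates is the idea of the Lyashko--Looijenga map \cite{Lo}. Lagrangian M\"obius bands were used by Givental \cite{Gi} to resolve singularities, and ours is asymptotic to a cone of Schoen and Wolfson \cite{SW}. Multiplying positive loops, and absorbing an isotopy in a high iterate of such a loop, are devices of Eliashberg and Polterovich \cite{EP}. The last step uses Gromov's h-principle and Polterovich's surgery.

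\subsection{Notations}
All data are $C^\infty$, submanifolds are embedded, and $\T=\R/\Z$. The Liouville form is $\lambda$ and the flow of $H$ from time $0$ is $\varphi_H^t$. A function on a cotangent bundle is {\em affine} if it is affine on each fiber. ``Near a set'' means on a neighbourhood of it. We use two standard facts.
\begin{itemize}
\item A closed connected Lagrangian submanifold is invariant by an autonomous flow if and only if the Hamiltonian is constant on it.
\item The isotopy $\varphi_H^t\circ\varphi_F^t$ is generated by $H_t+F_t\circ(\varphi_H^t)^{-1}$.
\end{itemize}

\subsection{A useful reduction}\label{red}
Translation by a closed $1$-form preserves the classes of Tonelli Hamiltonians and of affine functions. So we may assume that $\cg$ is the zero section and that $H_0=0$ on it. The ball $B$ contains an open set diffeomorphic to $\R^2\times\T^{n-2}$. All modifications will take place over a compact part of this set.

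\subsection{Structure of the article}
\begin{itemize}
\item In Section 2 we build a three-sheeted Lagrangian surface in $T^*\R^2$ and prove Theorem \ref{T1}. We then build a variant that contains two explicit M\"obius bands.
\item In Section 3 we add a degree of freedom. We construct a map that preserves the product of this surface with a circle and is the identity on a connected open set containing the cores of both bands.
\item In Section 4 we replace the bands by an orientable tube in this open set and conclude.
\end{itemize}

\section{Construction of a three-sheeted Lagrangian surface}

Three non-collinear points of a plane lie on a circle. We therefore look for a Lagrangian surface whose three sheets $du_1,du_2,du_3$ are never collinear. If $u_1+u_2+u_3=0$, this means that $u=(u_1,u_2,u_3)$ is a local diffeomorphism to a plane. Its image will be a hexagon.

\subsection{Two local models}
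\begin{nota}
Let $E=\{u\in\R^3;\ u_1+u_2+u_3=0\}$ and $P=\{u\in E;\ |u_i-u_j|\le1\text{ for all }i,j\}$. The vertices of $P$ are $\pm e_j$, where $e_j$ has $j$-th coordinate $\frac23$ and the other two equal to $-\frac13$. If $\{i,j,k\}=\{1,2,3\}$, the side $\{u_i-u_j=1\}$ is parametrized by $u_k\in[-\frac13,\frac13]$.
\end{nota}

{\em The fold.} In a plane with coordinates $(\xi,\eta)$, set for $\xi\ge0$
\begin{equation}\label{fold}
u_i=\tfrac12(1-\eta-\xi^{3/2}),\qquad u_j=\tfrac12(-1-\eta+\xi^{3/2}),\qquad u_k=\eta .
\end{equation}
This is a homeomorphism onto the half-plane $\{u_i-u_j\le1\}$ of $E$. The {\em fold model} is the disjoint union of the graph of $d\eta$ and of the Lagrangian surface $\{\xi=v^2,\ p_\xi=\frac34v,\ p_\eta=-\frac12;\ v\in\R\}$. Over $\{\xi>0\}$ it consists of the graphs of $du_1,du_2,du_3$.

{\em The cusp.} The function $S(v;x,y)=\frac14v^4-\frac12yv^2-xv+\frac16y^2$ generates the {\em cusp model}
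$$\{x=v^3-yv,\quad p_x=-v,\quad p_y=\tfrac13y-\tfrac12v^2;\ v\in\R\}.$$
Over $\Sigma=\{27x^2\le4y^3\}$, $S$ has critical points $v_1\le v_2\le v_3$, with critical values $c_1,c_2,c_3$. The identities $\sum v_l=0$, $\sum v_l^2=2y$, $\sum v_l^4=2y^2$ give $\sum c_l=0$. Over the interior of $\Sigma$ the model consists of the graphs of the $dc_l$. Outside $\Sigma$ it is the graph of the differential of the only critical value. The symmetry $x\mapsto-x$ exchanges $c_1$ and $c_3$.

\begin{lemma}\label{Lcusp}
The map $c=(c_1,c_2,c_3)$ is a homeomorphism from $\Sigma$ onto the sector $\{c\in E;\ c_2\ge c_1,\ c_2\ge c_3\}$, and a diffeomorphism between the interiors. Along the boundary arc $\{v_1=v_2<v_3\}$, the functions $(c_2-c_1)^{2/3}$ and $c_3$ extend to smooth local coordinates of $\R^2$.
\end{lemma}
\begin{proof}
The numbers $\alpha=v_2-v_1$ and $\beta=v_3-v_2$ identify $\Sigma$ with a closed quadrant, smoothly in the interior. Integrating $(v-v_1)(v-v_2)(v-v_3)$ gives
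$$c_2-c_1=\tfrac1{12}\alpha^3(\alpha+2\beta),\qquad c_2-c_3=\tfrac1{12}\beta^3(\beta+2\alpha).$$
These functions are homogeneous. Their ratio is $r^3(r+2)/(2r+1)$ with $r=\alpha/\beta$, and it goes from $0$ to $\infty$ with positive derivative. This proves the first claim.

Near the arc, $(v_3,y)$ are smooth coordinates, $v_3>0$, and $c_3$ is smooth. We have $\alpha^2=4y-3v_3^2$ and $\alpha+2\beta=3v_3$. Hence $(c_2-c_1)^{2/3}=(4y-3v_3^2)(v_3/4)^{2/3}$ is a regular equation of the arc. On the arc, $c_3=-\frac9{32}v_3^4$ has non-zero derivative.
\end{proof}

It follows that $u=\pm(c-e_j)$, with $c_2$ put in the $j$-th place, identifies $\Sigma$ near $0$ with $P$ near the vertex $\mp e_j$. We multiply the cusp model by the same sign in the fibers. Along each open boundary arc, $u$ then has the form (\ref{fold}) in suitable coordinates, and the cusp model coincides with the fold model.

\subsection{The hexagon}
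\begin{prop}\label{Phex}
There is a connected, properly embedded Lagrangian surface $\Lambda\subset T^*\R^2$ that equals the zero section outside a compact set and is not a graph. Over a neighbourhood of any point, $\Lambda$ is one graph, or three graphs that are non-collinear in each fiber, or a fold model, or a cusp model up to sign.
\end{prop}
\begin{proof}
Let $\Omega\subset\R^2$ be a closed topological disc whose boundary $\Gamma$ is smooth except at six points, near each of which $\Omega$ is given by $\Sigma$ in a chart. Match these cusps with the vertices of $P$, and the arcs between them with the sides, in cyclic order.

Near each cusp define $u$ as above, labelling $c_1$ and $c_3$ so that each arc goes to its side. This gives coordinates $(\xi,\eta)$ near the two ends of each open arc, with $\eta$ increasing from $-\frac13$ at one end and towards $\frac13$ at the other. After shrinking the cusp charts, extend them to coordinates along the whole open arc, in which $\Omega=\{\xi\ge0\}$. Define $u$ there by (\ref{fold}).

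Now $u$ maps $\Gamma$ homeomorphically onto $\partial P$, and it is a local homeomorphism $\Omega\to P$ near $\Gamma$. So it is a homeomorphism between neighbourhoods of $\Gamma$ and $\partial P$, and a diffeomorphism off $\Gamma$. Take a smooth Jordan curve in the interior of $P$, close to $\partial P$, and its preimage. Both bound smooth discs. Every diffeomorphism of the circle extends to the disc, and collars are unique. Hence the germ of $u$ along $\Gamma$ extends to a homeomorphism $u:\Omega\to P$ that is a diffeomorphism between the interiors.

Over the interior of $\Omega$, let $\Lambda$ be the union of the graphs of $du_1,du_2,du_3$. They are non-collinear because $du$ is invertible. Near $\Gamma$, continue $\Lambda$ by the fold and cusp models, which agree on their overlaps.

Just outside $\Omega$ we obtain the graph of $dw$, where $w=\eta$ near the arcs and $w=\pm(\frac13+\text{the critical value of }S)$ near the cusps. These formulas agree, so $w$ is single-valued. Multiply $w$ by a cut-off function equal to $1$ near $\Gamma$, and extend it by $0$. The surface is connected, because the $k$-th sheet joins the outer graph along the sides $\{u_i-u_j=\pm1\}$.
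\end{proof}

The surface $\Lambda$ is not orientable: all three sheets join the outer graph without folding, and yet any two of them meet along a fold.

\subsection{Proof of Theorem \ref{T1}}
\begin{lemma}\label{Laff}
Every smooth function $g$ on $\Lambda$, depending smoothly on parameters, is the restriction of an affine function that depends smoothly on the parameters. If $g$ vanishes outside a compact set independent of the parameters, the affine function can be taken to vanish over the complement of a compact subset of $\R^2$.
\end{lemma}
\begin{proof}
By a partition of unity in the base and in the parameters, the problem is local. Over one graph, take a function that is constant on the fibers; this also gives the last assertion. Over three non-collinear graphs, interpolate.

For the cusp, Malgrange's division theorem, applied with the divisor $v^3-yv-x$, gives $g=g_0+g_1v+g_2v^2$ on $\Lambda$, with smooth coefficients depending on $(x,y)$ and the parameters. Both $v$ and $v^2$ are restrictions of affine functions.

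For the fold, division by $v^2-\xi$ gives $g=g_0+g_1v$ on the folded component. Let $g_2$ be the value of $g$ on the graph of $d\eta$. Then $g_2+\frac23(1-p_\eta)(g_0-g_2)+\frac43p_\xi g_1$ is a solution.
\end{proof}

Let $\nu>0$. Define $\cl$ as the product of $\{(q,\nu p);(q,p)\in\Lambda\}$ with the zero section of $T^*\T^{n-2}$, extended by $\cg$. It is closed and connected, and it is not a graph. Apply Lemma \ref{Laff} to $g=H_0(q,\theta,\nu p,0)$, with $\theta\in\T^{n-2}$ as a parameter. If $\ell(q,\theta,p)$ is the affine function obtained, then $H=H_0-\ell(q,\theta,p/\nu)$ vanishes on $\cl$. Hence $\cl$ is invariant.

If $dH_0=0$ along $\cg$, then $g=\nu^2\tilde g$, where $\tilde g$ is smooth in $\nu\in\R$. Apply the lemma to $\tilde g$, with $\nu$ as a further parameter. We get $X=O(\nu)$ and $V=O(\nu^2)$ in every $C^k$ norm.\qed

\subsection{A variant with two M\"obius bands}
\begin{nota}
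On $T^*\C\ni(q,p)$ let $a=\frac12(q-ip)$ and $b=\frac12(q+ip)$. The function $|a|^2-|b|^2$ is the angular momentum, so it is affine. The flows of $|a|^2$ and $|b|^2$ are $(e^{it}a,b)$ and $(a,e^{-it}b)$. These coordinates are centred at $o_1=(0,0)$. Near $o_2=(1,0)$, the letters $a,b$ denote the same functions composed with the cotangent lift of the reflection $q\mapsto1-\bar q$.
\end{nota}

The convex Hamiltonian $2|a|^2-|b|^2$ has the flow $(e^{2it}a,e^{it}b)$. For $\eps>0$, its level $\eps$ contains the invariant, hence Lagrangian, M\"obius band
$$N_\eps=\{(a,b)=(-\alpha e^{2it},\beta e^{it});\ 2\alpha^2-\beta^2=\eps,\ \alpha>0,\ \beta\in\R\}.$$
Its core $\{\beta=0\}$ bounds the disc $\{b=0,\ 2|a|^2\le\eps\}$. We denote this disc by $D_i$ when it is centred at $o_i$.

\begin{prop}\label{Pmob}
There exist $\eps>0$, a properly embedded Lagrangian surface $\Lambda'\subset T^*\C$ equal to the zero section outside a compact set, a Hamiltonian $K_1$, and a section $\delta$ of $T^*\C$ over the segment $[0,1]$, with the following properties.
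\begin{enumerate}
\item[(a)] $K_1=0$ on $\Lambda'$. Moreover $K_1=\mu(q)(\pi|p|^2+\ell)$ with $\mu\ge1$ and $\ell$ affine, and $K_1=\pi|p|^2$ for large $|q|$.
\item[(b)] Near $D_i$ we have $\Lambda'=N_\eps$ and $K_1=4\pi(2|a|^2-|b|^2-\eps)$.
\item[(c)] The arc $\delta$ joins $o_1$ to $o_2$ and is given by $\{a=0,\ b\ge0\}$ near its ends. On its interior, $K_1<-4\pi\eps$.
\item[(d)] $\Lambda'\setminus(\partial D_1\cup\partial D_2)$ is connected and orientable. It has three sheets over some open set disjoint from the projection of $\delta\cup D_1\cup D_2$.
\end{enumerate}
\end{prop}
\begin{proof}
{\em The band far from its core.} On the cone $N_0$, where $\beta=\sqrt2\,\alpha$, we have $q=\alpha e^{it}(\sqrt2-e^{it})$ and
$$\frac{d\arg q}{dt}=\frac{4-3\sqrt2\cos t}{3-2\sqrt2\cos t},\qquad |a|^2-|b|^2=\frac{-|q|^2}{3-2\sqrt2\cos t}.$$
So $N_0$ has three sheets over a sector around the positive real axis, bounded by two folds, and one sheet elsewhere. Let $c_1,c_2,c_3$ be the branches, in order of increasing $t$, of a primitive of $\lambda$ on the union of these three sheets.

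The angular derivative of $c_l$ is the angular momentum, which is strictly smallest on the middle sheet. Therefore, along a circle $|q|=\text{const}$, the difference $c_2-c_1$ decreases strictly to $0$ and $c_3-c_2$ increases strictly from $0$. Both are homogeneous of degree $2$.

Fix a small $r>0$, and then $\eps\ll r^2$. Over $\{r/2\le|q|\le2r\}$ the band $N_\eps$ is $C^\infty$-close to $N_0$. Folds are stable, and the angular momentum has non-zero $t$-derivative at them. So the same picture and the same monotonicity hold for $N_\eps$.

At a Lagrangian fold, the two branches of a primitive are a smooth function plus or minus $\frac12\xi^{3/2}$, where $\xi$ is a coordinate \cite{AGV}. Thus $c_1+c_2+c_3$ extends smoothly across the folds. After translating $N_\eps$ by an exact form supported in $\{r/2<|q|<2r\}$, we may assume that this sum vanishes near the circle $|q|=r$.

{\em Gluing.} Let $P'=\{u\in E;\ |u_1-u_2|\le1,\ |u_2-u_3|\le1\}$. This parallelogram coincides with $P$ near its vertices $\pm e_2$. Its other two vertices are $\pm(1,0,-1)$.

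Near the three-sheeted arc of the circle $|q|=r$, put $u=(1,0,-1)+c$. This embeds the arc as a small arc that cuts off a corner of $P'$. The map $u$ is a local diffeomorphism between the folds, because the three points of a fiber lie on a circle. At the folds it has the form (\ref{fold}): the derivative of $\eta$ along the fold is non-zero on $N_0$ by homogeneity, hence also on $N_\eps$.

Around $q=1$ use the image of this piece under $(q,p)\mapsto(1-q,p)$, together with the map $-u(1-q)$. As $N_\eps$ is invariant under $(q,p)\mapsto(\bar q,-\bar p)$, this image is $N_\eps$ near $D_2$.

Continue the two upper fold lines until they meet at a cusp, and likewise the two lower ones. With the two circular arcs they bound a disc $\Omega'$, which we choose with $(r,1-r)$ in its interior. As in Proposition \ref{Phex}, extend $u$ to a homeomorphism from $\Omega'$ onto the truncated parallelogram, with the cusps going to $\pm e_2$. This defines $\Lambda'$ over a neighbourhood of the union of $\Omega'$ and the two discs of radius $r$.

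Just outside this union, $\Lambda'$ is the graph of a closed form. Its period is zero. Indeed the two circular parts of the boundary contribute opposite amounts, and so do the increments of $\eta$ along opposite sides of the truncated parallelogram. So we can cut off a primitive as before.

Outside the two discs every fold involves sheet $2$, and this sheet never continues as the outer graph. Orient sheet $2$ against the projection and the other sheets by it. Over each disc, the complement of the core is an annulus attached along one boundary circle, so the orientation extends. This proves (d).

{\em The Hamiltonian.} Over the two discs, use the (translated) Hamiltonian of (b), which is $\pi|p|^2$ plus an affine function. Elsewhere use the proof of Lemma \ref{Laff}. A partition of unity gives a function $\pi|p|^2+\ell$ that vanishes on $\Lambda'$.

This function has a negative minimum in each fiber over $[0,1]$. Over the discs this is explicit, and between them the fiber contains three zeros. Since sublevels are convex, there is a section $\delta$ on which the function is negative and which lies in $\{a=0\}$ within distance $r/2$ of the ends. Finally take $\mu=1$ within distance $r/4$ of $0$ and $1$ and near infinity, and $\mu$ large on $[\frac r2,1-\frac r2]$.
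\end{proof}

\section{Construction of a connected open set of fixed points}

\noindent{\bf Standing hypotheses.} We keep the objects of Proposition \ref{Pmob}. We write points of $T^*(\C\times\T)$ as $(z,\theta,s)$, where $z\in T^*\C$ and $s$ is dual to $\theta$. Hamiltonians on this space do not depend on $\theta$, so $s$ is conserved. We identify a subset of $T^*\C\times\R$ with its product with the circle, and a map $\tau$ of $T^*\C$ with $\tau\times{\rm Id}$. We put $\cl_0=\Lambda'\times\{0\}$.

\begin{defi}
A Hamiltonian $H(z,s,t)$, defined for $|s|\le s_0$ and $t$ in a compact interval, is {\em admissible} if:
\begin{itemize}
\item it is convex in $(p,s)$;
\item $H(\cdot,0,t)=K_1$ near $\Lambda'$;
\item $H-K_1$ depends only on $(s,t)$ when $z$ is outside a compact set.
\end{itemize}
Its flow preserves $\cl_0$. The final map of this flow is also called {\em admissible}. The number $s_0>0$ will be fixed in Lemma \ref{Lg}.
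\end{defi}

\begin{prop}\label{Pfix}
Some composition $\Psi$ of admissible maps is the identity on a connected open set $U\Subset\{|s|<s_0\}$ that contains $(D_1\cup D_2)\times\{0\}$. The projection of $U$ to $T^*\C$ can be taken in any neighbourhood of $\delta\cup D_1\cup D_2$.
\end{prop}

The flow of $K_1$ is periodic near the discs. We build a second flow that is periodic near $\delta$, and we take a smoothed maximum of the two Hamiltonians. The two periodic regions are then separated by walls. We remove these walls along an arc that runs through $\{s>0\}$.

\subsection{A periodic flow near $\delta$}
The next two lemmas hold in any cotangent bundle.

\begin{lemma}\label{Lprod}
Let $G_1,G_2\ge0$ vanish on a compact set $C$ and have $2\pi$-periodic flows near $C$. Then $G=2\pi(G_1+G_2\circ\varphi_{G_1}^{-2\pi t})$ is $1$-periodic in $t$, and $\varphi^1_G={\rm Id}$ near $C$. At a point of $C$ the Hessian of $G$ is non-negative, and its kernel is the intersection of the kernels of the Hessians of $G_1$ and $G_2$.
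\end{lemma}
\begin{proof}
The flow of $G$ is $\varphi_{G_1}^{2\pi t}\circ\varphi_{G_2}^{2\pi t}$. The Hessian is a sum of two non-negative forms, and the linearized flow of $G_1$ fixes every vector in the kernel of the first.
\end{proof}

\begin{lemma}\label{Lcut}
Let $F$ be a convex Hamiltonian, and let $G$ be a convex Hamiltonian defined near a compact set $C$. Assume that both are $1$-periodic in time and have the same $1$-jet along $C$. Then $F+\chi(G-F)$ is convex for some cut-off function $0\le\chi\le1$ that equals $1$ near $C$ and is supported arbitrarily close to $C$.
\end{lemma}
\begin{proof}
Let $d$ be a regularized distance to $C$ \cite[Chapter VI]{St}. Take $\chi=\chi_0(\kappa\log d)$, where $\chi_0=1$ on $(-\infty,-2]$ and $\chi_0=0$ on $[-1,\infty)$. The $k$-th derivatives of $\chi$ are $O(\kappa d^{-k})$ for $k=1,2$, and those of $G-F$ are $O(d^{2-k})$ for $k=0,1$. So the fiber Hessian is a convex combination of those of $F$ and $G$, up to $O(\kappa)$. Take $\kappa>0$ small.
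\end{proof}

Write $q=x+iy$. Choose a function whose differential along $[0,1]$ is $\delta$, which equals $-xy$ near $0$ and $-(1-x)y$ plus a constant near $1$. Let $(p_x,p_y)$ be $p$ minus this differential. Then $\delta\subset\{y=p_x=p_y=0\}$. Near $o_1$ and $o_2$ we have $2a=p_y+i(2y\mp p_x)$, with the upper sign for $o_1$.

Let $\vartheta(x)$ equal $0$ near $0$ and $\pi$ near $1$, and put
$$l_1=p_x\cos\vartheta+s\sin\vartheta,\qquad l_2=l_1-p_x\sin\vartheta+s\cos\vartheta .$$
Let $G_j$ be the composition of $\frac14(p_y^2+4y^2)$ with the time-one map of $-\frac12l_jp_y$. This map fixes $\delta\times\{0\}$ pointwise, so the flow of $G_j$ is $2\pi$-periodic near this set. We have
$$G_j=\tfrac14\big(p_y^2+(2y-l_j)^2\big)$$
up to terms of third order in $(y,p_x,p_y,s)$, and exactly near the ends of $\delta$.

The forms $p_y,l_1,l_2$ are independent on each fiber. So the Hamiltonian $G$ of Lemma \ref{Lprod} is convex near $\delta\times\{0\}$. Near $(o_i,0)$ it is
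\begin{equation}\label{G}
G=2\pi\left(|a|^2+\left|e^{-2\pi it}a\mp\tfrac i2s\right|^2\right).
\end{equation}

Extend $\delta$ to a compactly supported section $p_*$. Apply Lemma \ref{Lcut} in $T^*\C$ to $C=\delta$, to $F=\nu|p-p_*(q)|^2$ with $\nu>0$ small, and to $G|_{s=0}$. Subtract $4\pi\eps$ from the result and call it $K_0$. The function $Y=K_0-K_1$ has the following properties at all times.
\begin{itemize}
\item $Y=4\pi(|b|^2-|a|^2)$ near a small closed round ball $O_i$ centred at $o_i$.
\item $Y>0$ on the interior of $\delta$, by (c).
\item $Y<0$ on $\Lambda'$ and outside a compact set, by (a), since $\nu$ is small.
\item $Y\le0$ on $D_i$. Indeed $K_1+4\pi\eps=8\pi|a|^2$ there, while $F=O(\nu|a|^2)$. The support of $\chi$ meets $D_i$ only close to $o_i$, where $G|_{s=0}=4\pi|a|^2$.
\end{itemize}

\subsection{Walls}
\begin{nota}
Let $\rho$ be a smooth convex function on $\R$, with $\rho=0$ on $(-\infty,1]$ and $\rho'=1$ on $[2,\infty)$. Put $\rho_r(Y)=r^2\rho(Y/r^2)$. Fix $r_0>0$ such that $Y>2r_0^2$ on $\delta$ outside the interiors of $O_1$ and $O_2$. Let $Z$ be the union of $\delta$, $D_1$, $D_2$ and the two discs $O_i\cap\{a=0\}$.
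\end{nota}

For $r\le r_0$ define a map $\tau_r$ near $Z$ as follows. In $O_i$ it is the time-one map of $\rho_r(Y)$:
$$\tau_r(a,b)=e^{-4\pi i\rho_r'(Y)}(a,b).$$
This is the identity off the {\em wall} $\{r^2\le Y\le2r^2\}$. Near the rest of $Z$ we set $\tau_r={\rm Id}$. These maps commute and preserve $Z$.

For any function $R$, the fiber Hessian of $K_1+R(Y)$ is
\begin{equation}\label{hess}
(1-R')\,\partial_p^2K_1+R'\,\partial_p^2K_0+R''\,\partial_pY\otimes\partial_pY.
\end{equation}
In particular $K_1+\rho_r(Y)$ is convex in $p$. Let $\sigma$ be the time-one map of $s^2$. It commutes with all our flows.

\begin{lemma}\label{Lf}
For every integer $k\ge1$ there is an integer $m$ with the following property. For all $r_1,\dots,r_{m+k}\in(0,r_0/2)$, there is an admissible map $f$ such that
$$f=\sigma\circ\tau_{r_0}^{-k}\circ\tau_{r_1}\circ\dots\circ\tau_{r_{m+k}}\quad\text{for $z$ near }Z.$$
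\end{lemma}
\begin{proof}
Let $R=\frac1m(\rho_{r_1}+\dots+\rho_{r_{m+k}}-k\rho_{r_0})$. Then
$$0\le R'\le1+\tfrac km,\qquad R''\ge-\tfrac km\max\rho_{r_0}'',$$
and $R(Y)=0$ off the compact set $\{Y\ge0\}$. By (\ref{hess}), $K_1+R(Y)+s^2/m$ is admissible for large $m$, whatever the $r_j$ are. Let $f$ be its time-$m$ map.

In $O_i$, the flow of $K_1$ is $1$-periodic and commutes with that of $Y$, which gives the formula. Near $D_i$ we have $K_1+R(Y)=K_1$. Near the rest of $\delta$ we have $K_1+R(Y)=K_0+\text{const}$. Both of these flows are $1$-periodic there.
\end{proof}

The next map is convex in $s$ but does not shear the circle near $Z$.

\begin{lemma}\label{Lg}
For some $s_0>0$ there is an admissible Hamiltonian $H_g$, $t\in[0,1]$, whose time-one map $g$ equals $\tau_{r_0}$ near $Z\times\{0\}$. Near $(o_i,0)$ its flow acts linearly on $(a,b,s)$.
\end{lemma}
\begin{proof}
We first define the flow near $Z\times\{0\}$ as $W^t\circ\varphi_G^t$. Here $G$ is given by (\ref{G}) near $O_i$ and $D_i$, and $W^t$ is defined as follows.
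\begin{itemize}
\item In $O_i$ it is the flow of $\rho_{r_0}(Y)-Y$. It multiplies $(a,b)$ by $e^{i\psi}$, where $\psi=4\pi t(1-\rho_{r_0}'(Y))$.
\item Near $D_i$ it is the flow of $4\pi(|a|^2-|b|^2)$, so $\psi=4\pi t$.
\item Near the rest of $\delta$ it is the identity.
\end{itemize}
These definitions agree on overlaps, and the time-one map is $\tau_{r_0}$. The generating Hamiltonian has the form $K_1+\rho_{r_0}(Y)+Q$ with $Q=0$ for $s=0$.

This Hamiltonian is convex at the points of $Z\times\{0\}$. On $\delta$ outside the $O_i$ it is $G$ plus a constant. Elsewhere it is the sum of the generator of $W^t$, whose fiber Hessian is non-negative, and of
$$2\pi\left(|a|^2+\left|e^{-i(2\pi t+\psi)}a\mp\tfrac i2s\right|^2\right).$$
The derivatives of $\psi$ do not contribute to the Hessian of this term: $\psi$ does not depend on $z$ near $D_i$, and $a=s=0$ at the other points considered. So the fiber Hessian of this term is positive definite.

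Choose an open set $V\supset Z$ on which convexity holds for $s=0$. Let $\chi(z)$ equal $1$ on $V$ and be compactly supported in the domain of $Q$. Let $\chi_1(z)\ge0$ vanish near $Z$ and equal $1$ outside a compact subset of $V$. Put
$$H_g=K_1+\rho_{r_0}(Y)+\chi Q+A\chi_1s^2.$$
On $\{s=0\}$, the $pp$-block of its Hessian is positive definite, and the last term contributes only to the $ss$-entry. So for a large constant $A$, $H_g$ is convex on $\{s=0\}$. Outside a compact set in $z$ it equals $K_1+As^2$. Hence it is uniformly convex for $|s|\le s_0$, if $s_0$ is small. Since $Z\times\{0\}$ is invariant, the flow near this set is unchanged.
\end{proof}

\subsection{Crossing the walls}
In the next lemma we work in the whole space $\{(a,b)\}=\C^2$, with $Y=4\pi(|b|^2-|a|^2)$. We write $\tau$ for the time-one map of $\rho(Y)$.

\begin{lemma}\label{Lhole}
There are numbers $0<s'<s''$ and a Hamiltonian $\kappa_t(s)+F_t(z,s)$, $t\in[0,1]$, such that:
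\begin{itemize}
\item $F_t$ is compactly supported in $\{s'<s<s''\}$;
\item $\kappa_t=0$ for $s\le s'$, and $\kappa_t$ is constant for $s\ge s''$;
\item its time-one map equals $\tau$ near the ray $\{a=0,\ b=s\ge0\}$;
\item this ray meets the wall $\{1\le Y\le2\}$ only in $\{s'<s<s''\}$.
\end{itemize}
\end{lemma}
\begin{proof}
In the unitary coordinates $(a,\bar b)$, the flow of $Y$ is the loop ${\rm diag}(e^{-4\pi it},e^{4\pi it})$ in $SU(2)$. Choose a smooth homotopy of based loops from the constant loop to this one. For each $t$ it gives a path in $SU(2)$, generated by a quadratic Hamiltonian. Multiply this Hamiltonian by a radial function that equals $0$ near the origin and $1$ near infinity, and let $\Xi^t$ be the resulting final map. Then $\Xi^0=\Xi^1={\rm Id}$. Moreover $\Xi^t={\rm Id}$ near the origin and $\Xi^t=\varphi_Y^t$ outside a ball.

The isotopy $(\Xi^t)^{-1}\circ\varphi^t_{\rho(Y)}$ ends at $\tau$. It is stationary near the origin, and on the connected part of $\{Y>2\}$ that lies outside a large ball. So it has a Hamiltonian $J_t(z)$ that equals $0$ on the first set and a constant $c(t)$ on the second.

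Choose $0<s_1<s_2$ such that $(0,s)\in\C^2$ lies in the first set for $0\le s\le s_1$ and in the second for $s\ge s_2$. Take $\kappa_t=0$ for $s\le s_1$ and $\kappa_t=c(t)$ for $s\ge s_2$. Let $\chi(z,s)$ be compactly supported in $\{s>0\}$ and equal to $1$ near the trajectories of the part $s_1\le s\le s_2$ of the ray. Put $F_t=\chi\,(J_t-\kappa_t)$.

Near the other points of the ray, $J_t=\kappa_t$. Hence $\kappa_t+F_t=J_t$ near the trajectory of every point of the ray, and the two flows agree near the ray. It remains to take $s'$ small and $s''$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pfix}]
Consider any finite family of small numbers $r_j$ such that the intervals $I_j=[r_js',r_js'']$ are disjoint. Put
$$F^*_t=\sum_jr_j^2\Big(\kappa_t(s/r_j)+F_t(z_1/r_j,s/r_j)+F_t(z_2/r_j,s/r_j)\Big),$$
where $z_i$ stands for the coordinates $(a,b)$ centred at $o_i$. Let $h$ be its time-one map. The differential of the $j$-th term vanishes for $s\notin I_j$, and the rescaling preserves second derivatives. So the second derivatives of $F^*$ have a bound {\em that depends neither on the $r_j$ nor on their number}.

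{\em Absorbing $h^{-1}$.} The map $h^{-1}\sigma^{-1}$ is generated by $\hat F_t=-F^*_{1-t}-s^2$. Cut its isotopy into $k$ equal parts, with final maps $h_0,\dots,h_{k-1}$. Then $g\circ h_l$ is generated by
$$H_g+\tfrac1k\hat F_{(l+t)/k}\circ(\varphi^t_{H_g})^{-1}.$$
The flow of $H_g$ preserves functions of $s$. If the $r_j$ are small, it is linear on the supports of the other terms of $\hat F$. So the added term has second derivatives $O(1/k)$, and it vanishes for $s=0$.

We can therefore fix $k$, independently of the family $(r_j)$, so that all the $g\circ h_l$ are admissible. Since $g={\rm Id}$ near $(o_i,0)$, we have $\hat F_t\circ g=\hat F_t$, and $g$ commutes with the $h_l$. Thus $h^{-1}\sigma^{-1}g^k$ is a composition of admissible maps.

{\em Choice of the constants.} Let $m$ be given by Lemma \ref{Lf} for this $k$. Choose $s_*\in(0,s_0)$, smaller than the radii of the $O_i$, such that $g^k=\tau_{r_0}^k$ near $Z\times[0,s_*]$. Let $\delta'$ be the following arc over $\delta$. It follows the ray $\{a=0,\ b=s\}$ from $(o_1,0)$ up to height $s_*$, continues along $\delta\times\{s_*\}$, and comes down to $(o_2,0)$ along the other ray.

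Last, choose $r_1,\dots,r_{m+k}$ as above. Take them so small that every $I_j$ lies in $(0,s_*)$ and that $Y>2r_j^2$ on the horizontal part of $\delta'$. With $f$ from Lemma \ref{Lf}, put
$$\Psi=h^{-1}\circ\sigma^{-1}\circ g^k\circ f.$$
Near $Z\times[0,s_*]$ we have $\Psi=h^{-1}\circ\tau_{r_1}\circ\dots\circ\tau_{r_{m+k}}$.

Near a point of one of the two rays with $s\in I_j$, the product of the $\tau_{r_l}$ reduces to $\tau_{r_j}$, and $h=\tau_{r_j}$ by Lemma \ref{Lhole}. Near all other points of $\delta'$, and near $D_i\times\{0\}$, this product and $h$ are both the identity. So $\Psi={\rm Id}$ near the connected compact set $\delta'\cup((D_1\cup D_2)\times\{0\})$.
\end{proof}

\section{Surgery and conclusion}
We use the following two results.

\begin{gromov}[{\cite{Gr}, \cite[Chapter 16]{EM}}]
Let $\iota$ be a map from a compact $n$-manifold $V$ to a contact manifold of dimension $2n+1$. Assume that $\iota$ is covered by a bundle map that sends each tangent space of $V$ isomorphically onto a Lagrangian subspace of the contact hyperplane, and that this bundle map is $d\iota$ near $\partial V$. Then $\iota$ is homotopic to a Legendrian immersion, relative to a neighbourhood of $\partial V$.
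\end{gromov}

\begin{surgery}[\cite{Po}]
A transverse double point of a Lagrangian immersion can be removed inside an arbitrarily small ball, by replacing two discs with a Lagrangian handle. In odd dimension, the handle can be chosen compatible with a given orientation.
\end{surgery}

\subsection{Proof of the Main Theorem}
{\em An orientable invariant submanifold.} Remove from $\Lambda'$ two thin M\"obius bands $\{|\beta|<\beta_0\}$ whose closures, at height $s=0$, lie in $U$. The remaining surface $\Lambda''$ is connected and oriented. Its boundary consists of two orbits $\gamma_1,\gamma_2$ of the flow of $K_1$.

Orient the $\gamma_i$ by the flow. Then $\int_{\gamma_i}\lambda=2\pi\eps$ for $i=1,2$. By Stokes' formula, exactly one of them has the boundary orientation. So gluing an annulus $A$ from $\gamma_1$ to $\gamma_2$ gives an oriented surface.

We apply the h-principle to $V=A\times\T$ and to the contact manifold $U\times(\R/2\pi\eps\Z)$ with the form $d\zeta-\lambda$, where $\zeta$ is the last coordinate. Near $\partial V$ we use the collars of the $\gamma_i\times\T$ in $\cl_0$. These data extend over $V$ for three reasons.
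\begin{itemize}
\item Each $\gamma_i$ is contractible in $U$, thanks to the disc $D_i$, and $U$ is connected. So the map to $U$ extends, as the identity on the factor $\T$.
\item The periods of $\lambda$ on the two boundary tori are both $(2\pi\eps,0)$. So its primitives on the collars extend to a map $V\to\R/2\pi\eps\Z$.
\item Along $\gamma_i$, the tangent frames $(\partial_t,\pm\partial_\beta)$ of the collar are transported by the linear flow $(e^{2it}a,e^{it}b)$. The two flows are conjugate in the connected group $Sp(4,\R)$, and the space of Lagrangian frames is connected. So the two loops of frames are homotopic. Adding $\partial_\theta$ gives the bundle map.
\end{itemize}
Projecting to $U$ and gluing to $\Lambda''\times\T$, we obtain a connected oriented immersed Lagrangian $3$-manifold. It coincides with $\cl_0$ outside a compact subset of $U$. A small perturbation in $U$ leaves only transverse double points, and we remove them by oriented surgeries in $U$. Call the resulting submanifold $\cl_1$.

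The map $\Psi$ preserves $\cl_0$ and is the identity on $U$, so $\Psi(\cl_1)=\cl_1$. By Proposition \ref{Pmob}(d), if $U$ is thin enough, $\cl_1$ still has three sheets over an open set.

{\em A smooth periodic Hamiltonian.} Concatenate the admissible isotopies that make up $\Psi$, and repeat them periodically. Consider a junction, at time $0$ say. Let $\varphi^t$, $t\le0$, and $\psi^t$, $t\ge0$, be the two flows, normalized by $\varphi^0=\psi^0={\rm Id}$.

On a short interval around $0$, replace them by $\psi^{\beta(t)}\circ\varphi^{t-\beta(t)}$. Here $0\le\beta'\le1$, with $\beta=0$ near the left end and $\beta=t$ near the right end. The new Hamiltonian is $C^2$-close to a convex combination of the old ones, and equal to one for $z$ outside a compact set. So it is convex, and its flow preserves $\cl_0$.

After smoothing all the junctions, the period map is conjugate to $\Psi$ by a short-time map of this kind. Replace $\cl_1$ by its image under the conjugacy. It keeps all the properties above, and its orbit stays in $\{|s|<s_1\}$ for some $s_1<s_0$.

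Call the periodic Hamiltonian $H'$, and extend it to all $s$ by
$$H''=\chi(s)H'+(1-\chi(s))(K_1+s^2)+C\omega(s).$$
Here $\chi$ equals $1$ near $[-s_1,s_1]$ and is supported in $(-s_0,s_0)$. The function $\omega$ vanishes on $[-s_1,s_1]$ and has $\omega''>0$ elsewhere. For a large constant $C$, $H''$ is convex. It is also superlinear, and $\partial_tH''$ is bounded. We rescale time so that the period is $1$.

{\em Insertion in $M$.} On $T^*(\C\times\T\times\T^{n-3})$ take the Hamiltonian $\tilde H=H''+\|p'\|^2$, where $p'$ is the momentum on $\T^{n-3}$. Take the product of $\cl_1$ with the zero section of $T^*\T^{n-3}$. Outside a fixed compact part of the base, all images of this submanifold under the flow coincide with the zero section, and $\tilde H$ vanishes on them.

Using Section \ref{red}, extend the submanifold by $\cg$ to get $\cl$. Put $H=\chi\tilde H+(1-\chi)H_0$, where $\chi$ is now a cut-off function on $M$, supported in $\R^2\times\T^{n-2}$ and equal to $1$ near that compact part.

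This Hamiltonian is convex and superlinear. It is complete because $\partial_tH$ is bounded. Where $\chi\ne1$ it vanishes on the zero section, so its vector field is tangent to it. Hence the flow of $H$ carries $\cl$ through the same periodic family of submanifolds, and $\varphi_H^1(\cl)=\cl$.

Finally, $\cl$ is closed and connected and is not a graph. If $M$ is oriented, then $\cl$ is orientable. Its degree, computed over a point outside $B$, is $1$.\qed

\subsection{Proof of Theorem \ref{T2}}
By taking products with a zero section we may assume $n=3$. Use coordinates $(x,y,w)\in(\R/2\pi\Z)^3$ and write $(p_x,p_y)=r(\cos\phi,\sin\phi)$. The graph of $\alpha=\cos w\,dx+\sin w\,dy$ is $C=\{r=1,\ \phi=w,\ p_w=0\}$. Near $C$ put
$$G_j=\tfrac12\Big(p_w^2+\big(w-\phi-j(r-1)\big)^2\Big),\qquad j=1,2.$$
The two squared functions have Poisson bracket $\pm1$, so these flows are $2\pi$-periodic. The common kernel of the Hessians is $TC$, which is transverse to the fibers.

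By Lemma \ref{Lprod}, and Lemma \ref{Lcut} with $F=\|p-\alpha\|^2$, some Tonelli time-one map is the identity on a neighbourhood $U\subset\{\|p-\alpha\|<1\}$ of $C$.

The section $\alpha:\T^3\to U$ is covered by an isomorphism from $T\T^3$ onto the vertical bundle, which is Lagrangian. The h-principle in $U\times\R$ gives a Lagrangian immersion $\T^3\to U$ of degree $1$. A perturbation and oriented surgeries turn it into a connected oriented Lagrangian submanifold $\cl\subset U$ of degree $1$.

Suppose that $\cl$ is the graph of a closed form $\beta$. Then $\langle\beta,\alpha\rangle>0$ everywhere. But $\alpha$ is co-closed with zero mean, so $\int\langle\beta,\alpha\rangle=0$. This is a contradiction.\qed

\subsection{Proof of the corollaries}
\noindent{\bf Proof of Corollary \ref{C1}.} For $\dim M\ge3$, apply the Main Theorem.

Let $\dim M\le2$, and let $\cl$ be as in the statement. Then $b_1(\cl)=b_1(M)$. This is clear for circles, and for surfaces it follows from $\chi(\cl)=-[\cl]\cdot[\cl]=-[M]\cdot[M]=\chi(M)$. As the degree is non-zero, $H^1(M;\R)\to H^1(\cl;\R)$ is injective, hence bijective. So a translate of $\cl$ by a closed $1$-form is exact. This translate is invariant by a Tonelli time-one map, and therefore it is a graph by \cite{CT}.\qed

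\medskip\noindent{\bf Proof of Corollary \ref{C2}.} Apply Theorem \ref{T1} to $\frac12\|p\|^2$ on $T^*\T^{n-1}$ and to the zero section. On $T^*(\T^{n-1}\times\T)$, with $s$ the last momentum, consider the Kaluza--Klein lift
$$\tfrac12\|p\|^2+s\langle p,X(q)\rangle+\big(\tfrac12+V(q)\big)s^2.$$
For small $X$ and $V$ it is the Hamiltonian of a Riemannian metric $C^\infty$-close to the flat one. It equals $\frac12$ on the Lagrangian submanifold $\cl\times\{s=1\}$, which is therefore invariant. This submanifold has odd degree and is not a graph.\qed

\begin{thebibliography}{99}
\bibitem{AOS} L. Amorim, Y.-G. Oh, J. Oliveira dos Santos, Exact Lagrangian submanifolds, Lagrangian spectral invariants and Aubry--Mather theory, Math. Proc. Cambridge Philos. Soc. 165 (2018).
\bibitem{Ar} M.-C. Arnaud, On a theorem due to Birkhoff, Geom. Funct. Anal. 20 (2010).
\bibitem{AV} M.-C. Arnaud, A. Venturelli, A multidimensional Birkhoff theorem for time-dependent Tonelli Hamiltonians, Calc. Var. Partial Differential Equations 56 (2017).
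\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, {\em Singularities of Differentiable Maps I}, Birkh\"auser, 1985.
\bibitem{BS} P. Bernard, J. Oliveira dos Santos, A geometric definition of the Ma\~n\'e--Mather set and a theorem of Marie-Claude Arnaud, Math. Proc. Cambridge Philos. Soc. 152 (2012).
\bibitem{BP} M. Bialy, L. Polterovich, Hamiltonian systems, Lagrangian tori and Birkhoff's theorem, Math. Ann. 292 (1992).
\bibitem{Bi} G. D. Birkhoff, Surface transformations and their dynamical applications, Acta Math. 43 (1922).
\bibitem{Ch} S. Charfi, A multidimensional Birkhoff theorem for recurrent Lagrangian submanifolds by a Tonelli Hamiltonian, arXiv:2507.14561.
\bibitem{CT} S. Charfi, I. Trifa, A multidimensional Birkhoff theorem for some $C^0$ Lagrangians, arXiv:2609.28373.
\bibitem{EM} Y. Eliashberg, N. Mishachev, {\em Introduction to the h-Principle}, Amer. Math. Soc., 2002.
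\bibitem{EP} Y. Eliashberg, L. Polterovich, Partially ordered groups and geometry of contact transformations, Geom. Funct. Anal. 10 (2000).
\bibitem{Gi} A. Givental, Lagrangian imbeddings of surfaces and unfolded Whitney umbrella, Funct. Anal. Appl. 20 (1986).
\bibitem{Gr} M. Gromov, {\em Partial Differential Relations}, Springer, 1986.
\bibitem{He} M. Herman, In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques, Publ. Math. IH\'ES 70 (1989).
\bibitem{Lo} E. Looijenga, The complement of the bifurcation variety of a simple singularity, Invent. Math. 23 (1974).
\bibitem{Po} L. Polterovich, The surgery of Lagrange submanifolds, Geom. Funct. Anal. 1 (1991).
\bibitem{SW} R. Schoen, J. Wolfson, Minimizing area among Lagrangian surfaces: the mapping problem, J. Differential Geom. 58 (2001).
\bibitem{St} E. M. Stein, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.
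\end{thebibliography}
\end{document}
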